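\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}

\title{Trace Formulae and Zeta Functions for Reidemeister Numbers by Counting Orbits on Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the trace formulae of Fel'shtyn and Hill for Reidemeister numbers, and hence of the rationality of the Reidemeister zeta function. One induction covers all their cases: finite groups, direct products of a finite group with $\Z^k$, and finitely generated torsion free nilpotent groups. It begins with Burnside's lemma, and each step counts the orbits of a group of translations of a lattice. The proof needs no fixed point theory and no result on twisted stabilisers in nilpotent groups.
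\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Throughout, $\phi$ is an endomorphism of a group $G$, and $G$ acts on itself by
$$
 g\cdot x=g\,x\,\phi(g)^{-1}.
$$
The word \emph{orbit} refers to this action. The number of orbits, which may be infinite, is the \emph{Reidemeister number} $R(\phi)$. When $\phi$ is induced on the fundamental group by a self-map of a compact connected polyhedron, it counts the fixed point classes of that map. If every iterate of $\phi$ has finite Reidemeister number, one forms the \emph{Reidemeister zeta function}
$$
 R_\phi(z)=\exp\left(\sum_{n=1}^\infty\frac{R(\phi^n)}{n}z^n\right).
$$

This function is modelled on the Lefschetz zeta function, which is rational because Lefschetz numbers are alternating sums of traces. The main result of Fel'shtyn and Hill \cite{FH98} writes $R(\phi^n)$ as such a sum when $G$ is finite, when $G$ is the product of $\Z^k$ with a finite group, and when $G$ is finitely generated, torsion free and nilpotent. These cases are treated by different methods. The finite case is taken from \cite{FH94}; as noted in \cite{T}, it goes back to Ado and Ree \cite{Ree}. The product case uses an explicit criterion for twisted conjugacy. The nilpotent case uses Nielsen theory on nilmanifolds, namely Anosov's theorem \cite{A}, a strengthening of it, and a result of \cite{FHW}.

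The nilpotent case also follows from the algebraic product formula of Roman'kov \cite{Ro}. The proofs of that formula in \cite{BFZ,S} divide $G$ by a central subgroup $C$ and apply induction to $G/C$. Their main task is to show that $R(\phi)$ is the product of the Reidemeister numbers on $C$ and on $G/C$. This is false for general central extensions \cite[Section 2]{S}, and to obtain it one has to control the stabilisers of the twisted action of the nilpotent group $G/C$. Tertooy \cite{T} has recently proved rationality for all virtually polycyclic groups, quoting the product formula as an ingredient.

In section 1 we prove the trace formula for $G=\Gamma\times F$, where $\Gamma$ is finitely generated, torsion free and nilpotent and $F$ is finite. This includes the three cases above. We keep $G$ and its action fixed and enlarge the \emph{acting subgroup}, from $F$ up to $G$. The inductive statement is that the subgroup has the same number of orbits on \emph{every} one of its cosets. With this statement the only stabilisers to be found are those of translations of a lattice, so the question about stabilisers in $G/C$ never arises. The finite factor is simply the start of the induction and needs no product lemma of its own. Infinite Reidemeister numbers are covered by the same count. The whole proof consists of Proposition \ref{finite}, Lemma \ref{step} and Theorem \ref{main}. It quotes Burnside's lemma, the formula for the index of a sublattice, and the theory of Mal'cev which is already needed to state the result.

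The formulae themselves are not new, and neither is the idea of counting orbits over the orbits in a quotient. That idea underlies the addition formulae of Heath \cite{H} and Gon\c{c}alves and Wong \cite[Theorem 2.1]{GW}, from which Lemma \ref{step} could also be deduced. Reductions that split off an Abelian quotient are familiar for solvmanifolds \cite{KM}, and orbits on cosets of a subgroup of finite index are counted in \cite[Section 3]{T}. Our contribution is the choice of inductive statement and the steps that it removes.

For completeness, section 1 ends with the interpretation of $R(\phi)$ on the unitary dual and with the congruences for Reidemeister numbers. In section 2 we deduce the rationality of $R_\phi(z)$.

\section{Trace Formulae for Reidemeister Numbers}

Let $G=\Gamma\times F$ be as above. Since $F$ is the set of elements of finite order, we have $\phi(F)\subset F$. Let $B$ be the operator $w\mapsto w\circ\phi$ on complex class functions on $F$. In the basis of characteristic functions of conjugacy classes, $B$ has entries $0$ and $1$, and $\Tr B$ is the number of classes which $\phi$ maps into themselves.

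Note that if $H$ is a normal subgroup with $\phi(H)\subset H$, then the action of $H$ preserves each coset $xH$. We start with $H=F$.

\begin{proposition}\label{finite}
The group $F$ has exactly $\Tr B$ orbits on each of its cosets in $G$.
\end{proposition}

\begin{proof}
Every coset is $xF$ with $x\in\Gamma$. As $x$ commutes with $F$, we have $h\cdot(xy)=x(h\cdot y)$ for $h,y\in F$, so it suffices to treat the coset $F$. An element $h$ fixes $y$ if and only if $y^{-1}hy=\phi(h)$. Hence $h$ has $|C_F(h)|$ fixed points if $\phi(h)$ is conjugate to $h$, and none otherwise. In Burnside's average $\frac1{|F|}\sum_h\#\Fix(h)$, a conjugacy class therefore contributes $1$ if $\phi$ maps it into itself, and $0$ otherwise.
\end{proof}

Put $|a|_\infty=|a|$ for $a\neq0$ and $|0|_\infty=\infty$. An integer $k\times k$ matrix $M$ satisfies $[\Z^k:M\Z^k]=|\det M|_\infty$. The following lemma is the inductive step; it holds in any group $G$.

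\begin{lemma}\label{step}
Let $K\subset H$ be $\phi$-invariant normal subgroups of $G$ such that $\Lambda=H/K$ is free Abelian of finite rank and central in $G/K$. Let $A$ be the endomorphism of $\Lambda$ induced by $\phi$. If $K$ has exactly $b$ orbits on each of its cosets, then $H$ has exactly $b\,|\det(1-A)|_\infty$ orbits on each of its cosets.
\end{lemma}

\begin{proof}
Cut a coset $xH$ into the blocks $xuK$, labelled by $u\in\Lambda$. Since $\Lambda$ is central in $G/K$, an element of $H$ with image $v\in\Lambda$ carries the block $u$ onto the block $u+(1-A)v$. So the blocks fall into $|\det(1-A)|_\infty$ orbits. If this number is infinite, we are done. Otherwise $1-A$ is injective, so the stabiliser in $H$ of any block is $K$. Two points of a block are then in the same $H$-orbit exactly when they are in the same $K$-orbit. Thus each orbit of blocks contains $b$ orbits of points.
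\end{proof}

To state the theorem we recall two facts due to Mal'cev \cite{M}; see also \cite[Chapter II]{Ra}.
\begin{enumerate}
\item[(M1)] $\Gamma$ is a discrete cocompact subgroup of a connected, simply connected nilpotent Lie group $N$, and every endomorphism of $\Gamma$ extends uniquely to a continuous endomorphism of $N$.
\item[(M2)] Let $N=N_1\supset\dots\supset N_{c+1}=1$ be the lower central series, and let $\fn_i$ be the Lie algebra of $N_i$. Then the image of $\Gamma\cap N_i$ in the vector space $N_i/N_{i+1}=\fn_i/\fn_{i+1}$ is a lattice of full rank.
\end{enumerate}
Extend to $N$ the endomorphism which $\phi$ induces on $G/F=\Gamma$, and let $D$ be the derivative of this extension, acting on $\fn_1$. If $\Gamma=\Z^k$, then $D$ is just the matrix of the induced endomorphism. Put $m=\dim N$. Counting with multiplicity, let $r$ be the number of real eigenvalues of $D$ outside $[-1,1]$, and let $p$ be the number of those less than $-1$.

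\begin{theorem}\label{main}
Every endomorphism $\phi$ of $G=\Gamma\times F$ satisfies
\begin{equation}\label{det}
 R(\phi)=|\det(1-D)|_\infty\,\Tr B .
\end{equation}
For each $n\geq1$ such that $R(\phi^n)$ is finite,
\begin{equation}\label{trace}
 R(\phi^n)=(-1)^{r+pn}\sum_{i=0}^m(-1)^i\Tr\big((\wedge^iD\otimes B)^n\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $G_i$ be the preimage in $G$ of $\Gamma\cap N_i$. Then
$$
 F=G_{c+1}\subset G_c\subset\dots\subset G_1=G
$$
are $\phi$-invariant normal subgroups, and $G_i/G_{i+1}$ is central in $G/G_{i+1}$. By (M2), $G_i/G_{i+1}$ is a full lattice in $\fn_i/\fn_{i+1}$, and the map $A_i$ which $\phi$ induces on it is the restriction of the map induced by $D$. Hence $\det(1-D)=\prod_i\det(1-A_i)$. Start from Proposition \ref{finite} and apply Lemma \ref{step} to $G_{i+1}\subset G_i$ for $i=c,\dots,1$. This gives (\ref{det}).

Replacing $\phi$ by $\phi^n$ replaces $D$ and $B$ by $D^n$ and $B^n$. So if $R(\phi^n)$ is finite, it equals $|\det(1-D^n)|\Tr B^n$, and $\det(1-D^n)\neq0$. This determinant is the product of the numbers $1-\alpha^n$ over the eigenvalues $\alpha$ of $D$. Pairs of non-real conjugates and eigenvalues in $[-1,1]$ give positive factors. Each $\alpha>1$ gives the sign $-1$, and each $\alpha<-1$ gives the sign $(-1)^{n+1}$. The total sign is
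$$
 (-1)^{(r-p)+p(n+1)}=(-1)^{r+pn}.
$$
Now (\ref{trace}) follows from $\det(1-X)=\sum_i(-1)^i\Tr\wedge^iX$ and $\Tr X\,\Tr Y=\Tr(X\otimes Y)$.
\end{proof}

Taking $\Gamma=1$, $\Gamma=\Z^k$ and $F=1$ in turn gives the trace formulae of \cite[Theorems 2, 5 and 6]{FH98}.

We add two consequences, neither of which is used later. The first is \cite[Theorem 4]{FH98}, and its count of representations follows that paper. Write $\Fix\hat\phi$ for the set of classes of irreducible unitary representations $\pi$ of $G$ with $\pi\circ\phi\cong\pi$.

\begin{corollary}
If $G=\Z^k\times F$ and $R(\phi)$ is finite, then $R(\phi)=\#\Fix\hat\phi$.
\end{corollary}

\begin{proof}
The irreducible unitary representations of $G$ are the products $\lambda\otimes\rho$, with $\lambda$ a unitary character of $\Z^k$ and $\rho$ an irreducible representation of $F$. If $\lambda\otimes\rho$ is fixed, then $\rho\circ\phi|_F\cong\rho$. There are $\Tr B$ such $\rho$. Indeed, in the basis of irreducible characters, the diagonal entry of $B$ at $\rho$ is the multiplicity of $\rho$ in $\rho\circ\phi|_F$, and these two representations have the same dimension.

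Fix such a $\rho$ and write $\phi(v,1)=(Dv,\psi(v))$. The element $\psi(v)$ commutes with $\phi(F)$, on which $\rho$ is irreducible, so $\rho(\psi(v))$ is a scalar $\omega(v)$. Thus $\lambda\otimes\rho$ is fixed exactly when $\lambda((1-D)v)=\omega(v)$ for all $v$. By (\ref{det}), $1-D$ is injective. The condition therefore prescribes $\lambda$ on a subgroup of index $|\det(1-D)|$, and has that many solutions. Now compare with (\ref{det}).
\end{proof}

The second gives the congruences of Dold's type found in \cite{FH98}. Let $\mu$ be the M\"obius function and put $\sigma=(-1)^p$.

\begin{corollary}
If $G=\Gamma\times F$ and all $R(\phi^n)$ are finite, then for every $n\geq1$,
$$
 \sum_{d\mid n}\mu(d)\,R(\phi^{n/d})\equiv0\pmod n .
$$
\end{corollary}

\begin{proof}
The integer matrix $A=A_1\oplus\dots\oplus A_c$ has the same eigenvalues as $D$. So (\ref{trace}) reads $R(\phi^j)=\sum_i(-1)^{r+i}\Tr T_i^j$, where the $T_i=\sigma(\wedge^iA\otimes B)$ are integer matrices. It remains to recall the classical proof that $n$ divides $\sum_{d\mid n}\mu(d)\Tr T^{n/d}$ for any square integer matrix $T$. After adding multiples of $n$ to its entries, $T$ is the adjacency matrix of a finite directed multigraph. The sum then counts based closed walks of length $n$ and least period $n$, and $\Z/n\Z$ rotates these freely.
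\end{proof}

\section{The Reidemeister Zeta Function}

The next theorem contains both rationality theorems of \cite[Theorems 9 and 10]{FH98}. We keep the notation of section 1.

\begin{theorem}
Let $\phi$ be an endomorphism of $G=\Gamma\times F$ with all $R(\phi^n)$ finite. Then $R_\phi(z)$ is the rational function
$$
 R_\phi(z)=\left(\prod_{i=0}^m\det\big(1-\sigma z\,(\wedge^iD\otimes B)\big)^{(-1)^{i+1}}\right)^{(-1)^r}.
$$
\end{theorem}

\begin{proof}
Substitute (\ref{trace}) in the definition of $R_\phi(z)$, and apply the identity
$$
 \exp\left(\sum_{n=1}^\infty\frac{\Tr T^n}{n}z^n\right)=\det(1-zT)^{-1}
$$
to each $T=\sigma(\wedge^iD\otimes B)$.
\end{proof}

\section{Concluding remarks}

The direct product decomposition was used in Theorem \ref{main} only to find, in each coset of $F$, an element commuting with $F$. The same proof therefore applies to any extension $1\to F\to G\to\Gamma\to1$ with $G=F\,C_G(F)$, for example to any central extension.

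Some hypothesis of this kind is necessary. Let $G=\langle a,t\mid a^3=1,\ tat^{-1}=a^{-1}\rangle$ and $F=\langle a\rangle$, and put $\phi(a)=a$, $\phi(t)=t^{-1}$. Then $F$ has three orbits on $F$ and one on $tF$. The block count of Lemma \ref{step} gives $R(\phi)=3+1=4$, whereas the right side of (\ref{det}) is $6$. For general virtually polycyclic groups we refer to the formula of Tertooy \cite{T}.

\end{document}
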